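# Minimum-Weight Triangulation Has No Efficient Approximation Scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minimum-weight triangulation (MWT) has constant-factor approximation algorithms and a quasi-polynomial-time approximation scheme. Its NP-hardness proof rules out only errors that are inverse-polynomial in the input size $N$. We give the first lower bounds on how the cost of a $(1+\varepsilon)$-approximation depends on $\varepsilon$ alone. (i) Unless FPT = W[1], no scheme runs in time $F(\varepsilon)N^{O(1)}$, for any computable $F$. A scheme with exponent $o(1/\varepsilon)$ would solve gap-3SAT in subexponential time. (ii) Unconditionally, level $r$ of the Lasserre hierarchy, applied to the linear program of Dantzig et al., has integrality gap $1+\Omega(1/r)$. The reduction also proves MWT NP-hard without computer assistance.

## 1. Introduction

A minimum-weight triangulation (MWT) of a planar point set is a triangulation of least total edge length. Garey and Johnson [7] asked for the complexity of finding one, and Mulzer and Rote [18] proved NP-hardness in 2006. What remains is to determine how well the problem can be approximated.

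Simple polygons can be triangulated optimally by dynamic programming [10]. For point sets, Levcopoulos and Krznaric [12] gave the first constant approximation ratio. Raghvendra and Wessels [19] reduced it to 14, and Azizeddin et al. [1] to 4.575. Remy and Steger [21] gave a quasi-polynomial-time approximation scheme. To our knowledge no polynomial-time approximation scheme (PTAS) has been published.

The only hardness of approximation we know of is that of [18], for errors inverse-polynomial in the number of points. MWT might therefore have behaved like the Euclidean traveling salesman problem, which can be $(1+\varepsilon)$-approximated in time $F(\varepsilon)N\log N$ [20].

**The linear program of Dantzig et al.** This LP [3] has a variable $X_t\ge 0$ for each empty triangle $t$. It requires $\sum_{t\ni p}X_t=1$ for each generic point $p$ of the convex hull, and its objective measures total edge length. Yousefi and Young [24] proved that its integrality gap is constant. They proposed lift-and-project as a route to better ratios, and possibly to a PTAS.

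**First new result: no approximation scheme is efficient.** We show that MWT has no scheme with running time $F(\varepsilon)N^{O(1)}$ unless FPT = W[1] (Theorem 2.1). So in any PTAS the exponent of $N$ must grow as $\varepsilon$ shrinks. Under the gap exponential-time hypothesis (Gap-ETH) [5, 14], the exponent cannot be $o(1/\varepsilon)$.

The same reduction proves MWT strongly NP-hard for points in general position. The gadgets of [18] were verified by computer, and its authors expected some computer calculation to be unavoidable. Ours need only short calculations by hand.

**Second new result: lift-and-project needs $\Omega(1/\varepsilon)$ levels.** For every $r$ we construct an instance on which level $r$ of the Lasserre hierarchy has gap $1+\Omega(1/r)$ (Theorem 3.1). This needs no complexity assumption. It also bounds the weaker Sherali–Adams and Lovász–Schrijver hierarchies [11].

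**Borrowed ideas.** We reduce from a form of Marx's grid tiling problem [16] in which the constraints are inequalities [17]. Marx [15, 16] introduced this way of bounding geometric approximation schemes. As in [18], we force edges with the $\beta$-skeleton and leave the enclosed polygons to dynamic programming. Convex chains that attract many long edges appear in lower bounds for the greedy triangulation [13]. We charge length to triangles, as the LP does. Carrying Lasserre gaps through a reduction follows Tulsiani [23].

The new ingredient is a gadget that stores one of $n$ values at a cost independent of $n$, and that can compare an arbitrary function of this value with a neighbor's.

**Remarks.** Our results do not exclude a PTAS, and we have not optimized the constants. Refutations of the exponential-time hypothesis have recently been claimed (see the discussion in [2]). We therefore state the bound on the exponent as a reduction. The other results do not use that hypothesis.

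**Open problems.** Is the exponent $O(1/\varepsilon)$ attainable? Do $O(1/\varepsilon)$ levels of lift-and-project suffice?

**Definition 1.1.** Write $\|T\|$ for the length of a triangulation $T$ of a point set $P$, and $\mathrm{mwt}(P)$ for the least such length. The *cost* $c(t)$ of a triangle is half its perimeter. It is at least the length of each side, and

$$\|T\|=\tfrac12\,\mathrm{perimeter}(\mathrm{conv}\,P)+\sum_{t\in T}c(t).$$

For a simple polygon $Z$, let $\mu(Z)$ be the least total cost of a triangulation of $Z$.

A *chain* is a sequence of points along a strictly convex curve, and its *links* join consecutive points. The *front* of a link is the open half-plane bounded by its line that misses the chain. If a link is an edge of $T$, its *front triangle* is the triangle of $T$ on that side. The third vertex of that triangle, its *apex*, lies in the front. A triangle is the front triangle of at most one link. The *fan* from a point to a chain consists of the triangles that the point forms with the links.

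We use two facts about every MWT $T$ of $P$.

**Fact 1.2** (Keil [9]). *If $\angle pzq<\pi/4$ for every $z\in P\setminus\{p,q\}$, then $pq$ is an edge of $T$.*

**Fact 1.3** (Das and Joseph [4]). *For each edge $e$ of $T$, one of the two isosceles triangles with base $e$ and base angles $\pi/8$ has no point of $P$ in its interior.*

## 2. No approximation scheme is efficient

**Theorem 2.1.** *Suppose that a triangulation of length at most $(1+\varepsilon)\,\mathrm{mwt}(P)$ can be found in time $F(\varepsilon)N^{g(\varepsilon)}$ for every $\varepsilon>0$, where $g\ge1$.*

*(a) For an absolute constant $c>0$, $k$-Clique on $\nu$ vertices can be decided in time $F(c/k^2)\,\nu^{O(g(c/k^2))}$. In particular, if $F$ is computable and $g$ is bounded, then FPT = W[1].*

*(b) Consider 3CNF formulas with $\nu$ variables, each in at most $d$ clauses, and let $\eta>0$. There is $c'=c'(d,\eta)>0$ such that, for each fixed $k$, time $2^{O_d(\nu\, g(c'/k)/k)}$ suffices to distinguish satisfiable formulas from those in which every assignment falsifies at least $\eta\nu$ clauses. In particular, $g(\varepsilon)=o(1/\varepsilon)$ contradicts Gap-ETH.*

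*Without any supposition, MWT is NP-hard for points in general position with polynomially bounded integer coordinates.*

A *comparison grid* $I$ is a $K\times K$ grid graph, properly colored black and white, with two functions $f_e,g_e:[n]\to[n]$ for each edge $e$. An *assignment* gives each vertex a *state* in $[n]$. It satisfies $e$ if

$$f_e(\text{state of the black end})\le g_e(\text{state of the white end}).$$

Let $\mathrm{viol}(I)$ be the least number of edges violated by an assignment.

**Proposition 2.2.** *There is a constant $\kappa>0$ with the following property. From $I$ one can compute, in time $(nK)^{O(1)}$, a point set $P$ in general position on a lattice of mesh $(nK)^{-O(1)}$, and a number $B=O(K^2)$, such that*

- *if $\mathrm{viol}(I)=0$, then $\mathrm{mwt}(P)\le B+\kappa/4$;*
- *in all cases, $\mathrm{mwt}(P)\ge B+\kappa\,\mathrm{viol}(I)-\kappa/4$.*

*Proof idea.* Each grid vertex becomes a regular polygon. Near each corner lies a microscopic row of $n$ sites, and at the midpoint of each side lies an obstacle. It pays to join consecutive corners by an edge that clears the obstacle. Such an edge can go from site $i$ to site $i'$ only if $i\le i'$. So all corners use the same index, which is the state.

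Where two polygons touch, the chosen site exposes one of $n$ tiny chains. The two exposed chains point at a common dial. If their readings are out of order, part of the dial is cut off from all nearby points and becomes expensive. The chains of the other states stay hidden and cost almost nothing.

Part (i) derives the theorem from the proposition. Parts (ii)–(iv) construct $P$ and prove the two bounds.

### 2.1. Part (i) — comparison grids are hard

**Lemma 2.3.** *Suppose each cell of a $k\times k$ array has a nonempty list of at most $n$ pairs $(\xi,\zeta)\in[n]^2$. One can build a comparison grid with $K=2k$ such that:*

1. *a choice of one pair per cell, with $\xi$ constant along rows and $\zeta$ constant along columns, yields an assignment that violates no edge;*
2. *an assignment that violates $v$ edges yields a choice with $\xi$ constant along all but $v$ rows and $\zeta$ constant along all but $v$ columns.*

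*Proof.* Pad each list to length $n$ by repetition. Replace each cell by a $2\times2$ block of vertices whose states name entries of its list. The four edges of the block require $s_1\le s_2\le s_3\le s_4\le s_1$ of these states.

The two edges between horizontally adjacent blocks require $\xi\le\xi'$ and $\xi\ge\xi'$. Vertically adjacent blocks treat $\zeta$ in the same way. An inequality can be reversed by applying $x\mapsto n+1-x$ to both functions, so all these constraints have the required form.

Claim 1 is immediate. For claim 2, choose the pair named by the first vertex of each block. A violated edge spoils at most one row and one column. ∎

*Proof of Theorem 2.1 from Proposition 2.2.* For (a), give each diagonal cell the pairs $(v,v)$ of vertices, and each other cell the pairs of adjacent vertices. Then $n\le\nu^2$, and $\mathrm{viol}(I)=0$ exactly when there is a $k$-clique. The two cases differ in $\mathrm{mwt}(P)$ by at least $\kappa/2$, and $B=O(k^2)$. So $\varepsilon=c/k^2$ separates them. Clique is W[1]-complete [6]. The reduction is polynomial in $\nu$, so it also proves the last sentence of the theorem.

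For (b), split the variables into $k$ groups and the clauses into $k$ groups, each of size $O(\nu/k)$. In cell $(i,j)$, let $\xi$ assign the variables of group $i$. Let $\zeta$ assign the variables that occur in clause group $j$, and satisfy that group. List the pairs that agree on shared variables. If some list is empty, the formula is unsatisfiable. Here $n=2^{O(\nu/k)}$.

A satisfiable formula gives $\mathrm{viol}(I)=0$. Conversely, suppose $v$ edges are violated. The unspoiled rows define an assignment. It satisfies each clause in an unspoiled column whose variables all lie in unspoiled rows. Thus it falsifies only $O(v\nu/k)$ clauses. In the second case of (b), therefore, $\mathrm{viol}(I)=\Omega(k)$, and $\varepsilon=c'/k$ separates the cases. ∎

### 2.2. Part (ii) — the point set

Put
$$m=400,\qquad H=20,\qquad \gamma=\pi/m,\qquad \tau=\tan\gamma,\qquad \alpha=\tau^2/20,\qquad R=\frac1{2\sin\gamma}>3H.$$

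Absolute constants $\theta,\delta>0$ are fixed in Lemma 2.4. A large integer constant $M$ is fixed after them, at the end of Part (iv). Finally put
$$L=CnK^2,\qquad \ell=1/L,\qquad u=\ell^4,$$
where $C$ is a sufficiently large integer constant. Constants hidden in $O(\cdot)$ may depend on $M$ but not on $C$. Hence $O(nK^2\ell)$ is as small as we wish.

**Rings.** For each grid vertex take a regular $m$-gon with unit sides, and so with circumradius $R$. Put the centers on a square lattice of spacing $2R+\tau\ell/5$. Number the corners from 0, starting due east of the center. Number them counterclockwise for black vertices and clockwise for white ones. Side $j$ runs *forward* from corner $j$ to corner $j+1$.

Adjacent polygons have two facing corners, at distance $\tau\ell/5$. Their indices are divisible by 100, and their forward directions agree. Such a pair of corners is a *joint*. All other corners are *plain*. A polygon, with the points placed on it below, is a *ring*. "Above" means toward the inside of the ring.

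In the *frame* of corner $j$, the point $(x,y)$ lies $x$ forward of the corner along the tangent to the circumcircle, and $\tau y$ inward. Slopes are measured in this frame. The two sides at the corner lie on $y=\pm x$. Define the *heights*
$$h^+=y-x,\qquad h^-=y+x.$$
Multiplied by $\sin\gamma$, these are the signed distances above the lines of sides $j$ and $j-1$.

Each ring has the following points, for every $j$.

- The **anchor** $Y_j$ is a chain of $M$ equal links, of total length $\ell$. It lies on the concentric circle of radius $R-H$, centered on the ray toward corner $j$. The $m$ anchors together form a closed chain, which bounds the *hub*.

- The **post** $C_j$ is a closed chain on a circle of radius $\ell^3$ that lies below side $j$. Its top vertex $c_j$ is the midpoint of the side, moved down by $(u/20)\sin\gamma$. The point opposite $c_j$ is also a vertex. Each of the two arcs of angle $\theta$ next to $c_j$ has $M$ equal links. The rest has a fixed number of links, of angle at most $\pi/6$.

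- The **shell** has scale $s_j=\ell$ for even $j$, and $s_j=\ell^2$ for odd $j$. Fix an ellipse $\Sigma$ with center $(0,-\frac1{10})$, with axes parallel to those of the frame, and passing through $(\pm2,\frac75)$. Take it so elongated that its tangents for $|x|\le3$ make Euclidean angles less than $\theta$ with the $x$-axis.

  The shell is a chain on $s_j\Sigma$ that omits the *gate*, the upper arc between $a_j=s_j(-2,\frac75)$ and $b_j=s_j(2,\frac75)$. The two upper arcs with $2s_j\le|x|\le3s_j$ are the *guards*. Each guard is divided evenly into $M$ links. The rest has a fixed number of sufficiently short links, and at a plain corner its lowest point is a vertex.

  At a joint the ellipses of the two rings coincide. The rings share one shell, with two gates and four guards.

- The **sites** $z_{j,i}$, for $i\in[n]$, have heights
$$h^-(z_{j,i})=\lambda_{j-1}\,iu,\qquad h^+(z_{j,i})=-\lambda_j\,iu .$$
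Here $\lambda_j=2$ if corner $j$ belongs to a joint, and $\lambda_j=1$ otherwise. At a joint we add the site with $i=0$. There we write $z_i$ for $z_{j,i}$, so $z_i=iu(\frac32,-\frac12)$.

**Joints.** Consider the joint of a grid edge with functions $f,g$. Use the frame of the black ring. The frame of the white ring is its mirror image in the line $y=-\ell/10$. Let $D=(\ell,-\ell/10)$. The *level* of a point is $(y-y(D))/u$. Add the following points.

- The **dial** $W$ is a chain with vertices at levels $0,\frac1L,\frac2L,\dots,n+1$. It lies on the unit circle that touches the line $x=\ell$ at $D$ from the forward side. Its fronts face backward.

- The two **covers** are the points $d^\pm=D+\ell^3(-\alpha,\pm1)$.

- The two **clamps** $Q^\pm$ are chains with midpoints $D+\ell(-\alpha,\pm\frac12)$. The tangent at the midpoint passes through $D+\ell^3(\alpha/2,0)$. Their fronts face backward.

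- For $i\in[n]$, the black **pointer** $E_i$ is a chain with midpoint $z_i+(u/4,0)$. The tangent at the midpoint meets $x=\ell$ at level $f(i)-\frac13$. Its fronts face the black ring.

- The white pointer $E'_i$ is placed in the same way in the white frame. Its tangent meets $x=\ell$ at level $g(i)+\frac13$, and its fronts face the white ring.

Each clamp and pointer has $L$ equal links on an arc of length $\ell^6$ of a unit circle. The lines of its links therefore differ in direction by at most $\ell^6$.

**Clusters.** Let $A_j$ consist of the shell at corner $j$ and all points inside it. At a joint this set belongs to both rings. The *core* of corner $j$ consists of this ring's sites and pointers there. The sets $Y_j$, $C_j$ and $A_j$ are the *clusters*. Each has diameter $O(\ell)$, and distinct clusters are at distance $\Omega(1)$.

The following properties can be read from the coordinates.

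**(P1)** Heights are $O(s_j)$ in $A_j$ and $O(nu)$ in the core. Every point of $A_j$ outside the core has $\min(h^+,h^-)=y-|x|\le -s_j/6$.

**(P2)** From any site, the other core points are seen at slopes of absolute value below $\frac12$. The points $a_j$ and $b_j$ are seen at slopes close to $\mp\frac7{10}$. The triangle $a_jz_{j,i}b_j$ contains no other point.

**(P3)** The links of $E_i$ have slope close to $-\frac1{10}$. Among the points of the two cores, their fronts contain exactly the black sites and pointers of index less than $i$. Their fronts contain $d^+$ but not $d^-$. They contain the vertices of $W$ above level $f(i)-0.33$, and none below level $f(i)-0.34$. The mirror statements hold for $E'_i$, around level $g(i)+\frac13$.

**(P4)** The fronts of $Q^\pm$ contain $W$ and $d^\mp$, but not $d^\pm$.

For (P2) and (P3), note that the sites at a corner lie on a line of slope $0$ or $\pm\frac13$, and that $E_{i+k}$ is centered at $z_i+u(\frac32k+\frac14,-\frac k2)$. For (P4), the tangent of $Q^+$ reaches the level of $d^+$ at about $x=\ell-\frac32\alpha\ell^3$, while $d^+$ has $x=\ell-\alpha\ell^3$.

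**General position.** Every strict inequality we use has slack $\Omega(\ell^{20})$, so we may move points by $O(\ell^{30})$. Along each side of the grid, the outermost shell vertices of the $K$ boundary rings are collinear. Move them outward onto a parabola of height $\ell^{30}$.

Then move the points one at a time, by at most $\ell^{35}$ in each coordinate, to the lattice of mesh $\ell^{40}$, avoiding all lines through two earlier points. This is possible because there are $O(L^2)$ points. The result is $P$. Consecutive outermost vertices are now joined by edges of the convex hull.

**Heavy chains.** The following chains of $M$ links are *heavy*. Their links have the listed prices and targets.

| heavy chain | price of a link | targets |
|---|---|---|
| the anchor $Y_j$ | $H$ | $A_j$ |
| the arc of $C_j$ just backward of $c_j$ | $1/2$ | $A_j$ |
| the arc of $C_j$ just forward of $c_j$ | $1/2$ | $A_{j+1}$ |
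| either guard of corner $j$ | $1/2$ | $C_{j-1}$ and $C_j$ |

**Lemma 2.4.** *There are $\theta,\delta>0$, independent of $M$, such that the following holds for every heavy link. Its targets are at distance $\mathrm{price}\pm O(\ell)$ from it. Every other point of $P$ in its front is at distance at least $\mathrm{price}+\delta$.*

*Proof.* Treat the clusters as points, by letting $\ell\to0$.

The front of an anchor link contains no hub vertex. The squared distance from $Y_j$ to the nearest posts is
$$(R-H)^2+R^2\cos^2\gamma-2R(R-H)\cos^2\gamma=H^2+\frac{R-2H}{4R}>H^2 .$$
The other posts are farther. All remaining clusters lie on or outside the circumcircle, so only $A_j$ is within distance $H$.

Now let $p$ be a post or a corner. Let $U$ be the closed half-plane above the side through $p$ (for a post), or above the tangent to the circumcircle at $p$ (for a corner). Within the ring, only the two neighbors of $p$ are within distance $\frac12$ of $p$. We claim that a cluster $q\in U$ that does not belong to the ring has $|pq|>\frac12$.

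Such a $q$ lies strictly beyond one of the four axis-parallel lines $\Lambda$ tangent to the circumcircle. If $p\in\Lambda$, then $q\notin U$. Otherwise the segment $pq$ meets $\Lambda\cap U$ before reaching $q$. Let $\varphi$ be the central angle between $p$ and the point of tangency.

- If $\varphi\ge\pi/2$, then $\Lambda$ is at distance more than 1 from $p$.
- If $\varphi<\pi/2$, the point of $\Lambda\cap U$ nearest to $p$ lies on the boundary of $U$. For a post, it is at or beyond an end of the side. For a corner, it is at distance $R\tan(\varphi/2)\ge R\tan\gamma>\frac12$.

This proves the claim. Only finitely many configurations of clusters occur within distance 1 of $p$. So the strict inequalities survive, with some margin $2\delta$, when $U$ is tilted by at most some $\theta<\gamma$.

The front of each heavy link of a post or guard is such a tilted half-plane. A post link is tilted by at least $\theta/(2M)$, which excludes the adjacent corner that is not its target. ∎

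**Chambers and the baseline.** The segments $b_jc_j$ and $c_ja_{j+1}$ are the *walls*. From $\mathrm{conv}\,P$ remove the polygon $a_0b_0c_0a_1b_1c_1\cdots$ of each ring, and the convex hull of each cluster. What remains is a set of empty simple polygons, the *chambers*. Each chamber has bounded diameter and borders only rings from one $2\times2$ block. Each ring borders boundedly many chambers.

Treating clusters as points, cut the trapezoid $A_jA_{j+1}Y_{j+1}Y_j$ by a diagonal. Let $\Phi$ be 1 plus the cost of the two resulting triangles. A diagonal has length at most $H+1$, so $\Phi\le2H+3$.

Put $\rho_1=\sqrt{1+\tau^2/100}$ and $\rho_2=\sqrt{\alpha^2+\tau^2/4}$. The distance from $D$ to either corner of its joint is $\rho_1\ell$, and its distance to either clamp is $\rho_2\ell$. Put $\beta=2\rho_1+2\rho_2<3$. Define

$$B=\tfrac12\,\mathrm{perimeter}(\mathrm{conv}\,P)+\sum_{\text{hubs }Z}\mu(Z)+\sum_{\text{chambers }Z}\mu(Z)+\sum_{\text{rings}}m(MH+\Phi+1)+\sum_{\text{joints}}\beta .$$

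We call these summands the *shares* of the hubs, chambers, rings and joints. Clearly $B=O(K^2)$. Dynamic programming computes $B$ to within $\ell$, which is enough.

### 2.3. Part (iii) — from assignments to triangulations

**Lemma 2.5.** *Each assignment $\sigma$ has a triangulation $T(\sigma)$ that consists of:*

- *a fixed part, whose cost exceeds the shares of the hubs and chambers by $O(K^2\ell)$;*
- *a part for each ring, which depends only on its state and costs at most its share plus $O(n\ell)$;*
- *a part for each joint, which depends only on the two states. If their constraint holds, it costs at most $\beta+O(n\ell)$.*

*Proof.* Triangulate the hubs, chambers and posts optimally. This is the fixed part.

Consider a ring in state $i$. For each $j$, take:

1. the fan from $z_{j,i}$ to $Y_j$;
2. two triangles filling the trapezoid between $z_{j,i}z_{j+1,i}$ and the hub edge from $Y_j$ to $Y_{j+1}$;
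3. the flat triangle $z_{j,i}\,c_j\,z_{j+1,i}$;
4. the triangles $z_{j,i}\,b_j\,c_j$ and $z_{j,i}\,a_j\,c_{j-1}$.

The heights of $z_{j,i}$ and $z_{j+1,i}$ over side $j$ sum to zero, so the segment between them passes above $c_j$. With (P2), this shows that the triangles are empty and do not overlap. For each $j$ they cost $MH+\Phi+1+O(\ell)$.

At a plain corner, triangulate the rest of the inside of the shell arbitrarily. It has $O(n)$ points, so this costs $O(n\ell)$.

Now consider a joint with states $i$ and $i'$. If $f(i)>g(i')$, triangulate the rest of the inside of its shell arbitrarily. Otherwise let $w$ be the dial vertex at level $f(i)$. By (P3) and (P4), $w$ lies in all fronts of $E_i$, $E'_{i'}$ and $Q^\pm$. Take:

1. the fans from $w$ to these four chains;
2. the fan from $d^+$ to the part of $W$ above $w$, and from $d^-$ to the part below $w$;
3. for each other pointer, the fan to it from the site of its ring with the preceding index;
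4. a triangulation of the convex hull of each pointer, each clamp, and the dial.

The fans at $w$ leave it in distinct directions, in the order $d^+,Q^+,E_i,E'_{i'},Q^-,d^-$.

The black fans in item 3 are thin, and are translates of one another up to negligible error. Each passes below the preceding pointer and above its own site. Those of index greater than $i$ lie below the lines of $E_i$, and so below its fan. By (P2), none meets the path $a_jz_ib_j$. The white fans are symmetric. So all these triangles are compatible.

Item 1 costs $L\cdot(2\rho_1\ell+2\rho_2\ell+O(\ell^3))=\beta+O(\ell^2)$. Items 2–4 have $O(nL)$ triangles, each of cost $O(\ell^3)$. They enclose all but $O(n)$ of the points, so any completion costs $O(n\ell)$. ∎

If $\sigma$ violates no edge, then $\|T(\sigma)\|\le B+O(nK^2\ell)$. This is the first bound of Proposition 2.2.

### 2.4. Part (iv) — from triangulations to assignments

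Fix an MWT $T$ of $P$. We assign disjoint sets of its triangles, called *accounts*, to the hubs, chambers, rings and joints. We then compare the cost of each account with the corresponding share.

**Lemma 2.6.** *Every link is an edge of $T$. An edge of $T$ that meets the convex hull of a cluster has an endpoint in that cluster.*

*Proof.* Each link is a short chord of a circle or ellipse. It subtends less than $\pi/4$ at the other points of that curve. All remaining points are at distance more than twice its length from it. So Fact 1.2 applies.

Suppose an edge meets the hull of a cluster and has both ends elsewhere. Then it has points of the cluster on both sides, within $O(\ell)$ of it and at distance $\Omega(1)$ from its ends. This contradicts Fact 1.3. ∎

The account of a hub consists of the triangles inside it. It costs at least its share.

Call a heavy chain *served* if the apex of one of its links lies in a target. Call a ring *broken* if one of its heavy chains is not served. Call it *safe* if no ring in the $3\times3$ block around it is broken.

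**Lemma 2.7.** *In an unbroken ring, $T$ contains the following edges for each $j$:*

1. *an edge from $Y_j$ to $A_j$;*
2. *an edge to $C_j$ from $b_j$, or from a later vertex on the forward part of the shell, that runs outside the shell;*
3. *likewise, an edge to $C_{j-1}$ from $a_j$ or from a vertex further along the backward part.*

*Proof.* The first edge exists because $Y_j$ is served. The third is symmetric to the second.

For the second, some link of the forward guard has its apex in $C_j$ or $C_{j-1}$. If the apex is in $C_j$, a side of its front triangle will do.

Otherwise $T$ has an edge $e$ from a vertex $v$ of that guard to $C_{j-1}$. It runs backward and upward, above the shell, with slope about $-1$. The post $C_j$ is served, so $T$ also has an edge from $C_j$ to $A_j$. Follow this edge from $C_j$. It descends with slope about 1. If it first met the hull of $A_j$ backward of $v$, it would cross $e$. So it first meets that hull at $v$ or later on the forward part of the shell. There the boundary consists of links, so the edge ends at a shell vertex. ∎

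Fix one edge of each kind. Call the first a *spoke* and the other two *fences*.

A forward fence starts no higher above side $j$ than $b_j$, and ends on the backward half of the post. So the fence, the wall $b_jc_j$, and the shell and post links between their ends bound a simple polygon inside a chamber. We call it a *sliver*, and those links its *sliver links*. It is empty if the fence is the wall. Backward fences have slivers in the same way. Slivers do not overlap, because fences do not cross.

The *sector* $S_j$ is the region enclosed by spokes $j$ and $j+1$, the hub, the two fences at $C_j$, and the hulls of $A_j$, $C_j$ and $A_{j+1}$. By Lemma 2.6:

> (∗) An edge of $T$ that meets the interior of $S_j$ has both ends in $Y_j\cup Y_{j+1}\cup A_j\cup C_j\cup A_{j+1}$.

**Chambers.** Suppose that a chamber $Z$ borders only unbroken rings. Then $Z$ minus its slivers is bounded by edges of $T$. The account of $Z$ consists of the triangles of $T$ in that region, and the front triangles of its sliver links.

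**Lemma 2.8.** *This account costs at least $\mu(Z)-O(\ell)$.*

*Proof.* A nonempty sliver with $k$ links has $k+2$ vertices. Any triangulation of it has $k$ triangles, each of cost at most $\frac12+O(\ell)$. Adding these to the triangles of $T$ in the rest of $Z$ gives a triangulation of $Z$.

The front triangle of a sliver link lies on the ring's side of the fence. By (∗) its apex is in another cluster of that ring, so it costs at least $\frac12-O(\ell)$. Thus the account pays for the added triangles. ∎

**Rings.** Fix a safe ring. Let $\Gamma_j$ be the arc of radius $\frac1{10}$ about corner $j$ that runs through $S_{j-1}$ and $S_j$ from one fence to the other. By (∗), every edge that crosses $\Gamma_j$ has an endpoint in $A_j$. Two consecutive edges along $\Gamma_j$ are sides of one triangle.

A *beam* on side $j$ is an edge of $T$ from $A_j$ to $A_{j+1}$ that passes above $C_j$.

**Lemma 2.9.** *The triangles of $S_j$ with vertices in three different clusters cost at least $\Phi-O(\ell)$. If side $j$ has no beam, they cost at least $\Phi+17-O(\ell)$.*

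*Proof.* Follow the segment from the midpoint of spoke $j$ to the midpoint of spoke $j+1$. Each edge met joins an anchor to one of $A_j,C_j,A_{j+1}$. Label the edge with this pair of clusters.

The labels start at $(Y_j,A_j)$ and end at $(Y_{j+1},A_{j+1})$. Consecutive edges share a vertex, so only one entry changes at a time. Each change gives a separate triangle with vertices in three clusters, of cost at least $H-O(\ell)$. Three or more changes therefore cost at least $3H-O(\ell)\ge\Phi+17-O(\ell)$.

Otherwise there are exactly two changes. Their triangles form a triangulation of the trapezoid, up to $O(\ell)$, and cost $\Phi-1\pm O(\ell)$. One of them has a side from $A_j$ to $A_{j+1}$. That triangle is empty, so this side is a beam.

Follow $\Gamma_j$ from the beam to the forward fence. The far ends of the edges met lie in $A_{j+1}$ or $C_j$. The first is in $A_{j+1}$ and the last is in $C_j$. So some triangle has vertices in $A_j$, $C_j$ and $A_{j+1}$. It costs at least $1-O(\ell)$. ∎

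Fix one beam on each side that has one.

**Lemma 2.10.** *At each corner $j$ met by a fixed beam, one can choose an endpoint $q_j\in A_j$ of such a beam so that:*

*(a) if sides $j-2,\dots,j+1$ all have beams, then $q_j$ is in the core;*

*(b) if all $m$ sides have beams, then there is one $i\in[n]$ with $q_j=z_{j,i}$ for all $j$.*

*Proof.* Suppose two fixed beams end in $A_j$. Their lines meet within $O(\ell)$ of the corner. If each of the two endpoints lay strictly below the line of the other beam, both beams would contain this meeting point and would cross. So one endpoint lies on or above both lines. Let it be $q_j$. If only one fixed beam ends in $A_j$, let $q_j$ be its endpoint.

Whenever side $j$ has a beam, the segment $q_jq_{j+1}$ lies on or above the line of that beam. So it passes above $c_j$. That is, for some $\omega=\frac12+O(\ell)$,

$$\omega\,h^+(q_j)+(1-\omega)\,h^-(q_{j+1})>-u/20. \tag{1}$$

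(a) First let $j$ be even, with beams on sides $j-1$ and $j$. Heights at the two neighboring corners are $O(\ell^2)$. By (1), both heights of $q_j$ are at least $-O(\ell^2)$. By (P1), $q_j$ is in the core.

Now let $j$ be odd. By the even case, $q_{j-1}$ and $q_{j+1}$ are core points. So both heights of $q_j$ are at least $-O(nu)$. Since $nu$ is much smaller than $s_j=\ell^2$, (P1) applies again.

(b) All heights in (1) are now $O(nu)$, so
$$h^+(q_j)+h^-(q_{j+1})>-u/8 .$$
Give site $i$ the index $i$, and give the points of pointer $i$ the index $i+\frac12$. Up to $O(\ell^6)$, those points have $h^-=(i+\frac14)u$ and $h^+=-(2i+\frac14)u$. Joints are never at adjacent corners, so there are three cases.

- From site $i$ to site $i'$: $\lambda_j(i'-i)>-\frac18$, so $i'\ge i$.
- From site $i$ to pointer $i'$: $i'+\frac14-i>-\frac18$, so $i'\ge i$.
- From pointer $i$ to site $i'$: $2i'-2i-\frac14>-\frac18$, so $i'\ge i+1$.

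Thus the index never decreases around the ring, and so it is constant. At a plain corner it is an integer in $[n]$. ∎

Call a safe ring *tight* if all its sides have beams. Its *state* is the index $i$ in (b).

Now list the endpoints in $A_j$ of the edges that cross $\Gamma_j$, in order. When two consecutive endpoints differ, they form a triangle with a common far end. Call this triangle a *step*. It costs at least $\frac12-O(\ell)$. The steps trace a walk in $A_j$ from one fence to the other, and distinct steps are distinct triangles.

Call a step *extra* if its side in $A_j$ is not a link of one of the ring's two slivers there. Those links form two disjoint paths on the shell, one through each end of the walk. So there is at least one extra step. If the walk visits a core point, there are at least two.

The account of the ring consists of:

- the front triangles of its anchor links;
- the triangles of Lemma 2.9;
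- at each corner, two extra steps, or one if only one exists.

**Lemma 2.11.** *If $k$ sides of a safe ring have no beam, its account costs at least its share plus $15k-O(\ell)$.*

*Proof.* The anchor links contribute $mMH-O(\ell)$, by Lemma 2.4. The sectors contribute at least $m\Phi+17k-O(\ell)$.

The walk at corner $j$ visits $q_j$. By Lemma 2.10(a), all but at most $4k$ corners therefore have two extra steps. So the steps contribute at least $m-2k-O(\ell)$. ∎

**Joints.** Consider a joint between two tight rings, with states $i$ and $i'$. Its account consists of the front triangles of the links of $E_i$, $E'_{i'}$, $Q^+$, $Q^-$ and $W$.

**Lemma 2.12.** *This account costs at least $\beta-O(\ell)$. For an absolute constant $\delta'>0$, it costs at least $\beta+\delta'-O(\ell)$ if $f(i)>g(i')$.*

*Proof.* Put $X=W\cup\{d^+,d^-\}$. All of $X$ lies within $O(\ell^3)$ of $D$.

First, no link of $E_i$ has its apex in a core. By (P3), the only candidates lie backward of $z_i$. A segment from the link to such a point passes above $z_i$, since $z_i$ is not in the front. By (P2), its ends lie on opposite sides of the cone of upward directions at $z_i$ that are steeper than $\frac7{10}$. But $z_i$ is the endpoint of a beam, which leaves inside this cone. The segment would cross that beam.

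The distance from $E_i$ to $X$ is $\rho_1\ell\pm O(\ell^3)$. Up to the same error, its distance to either clamp is at least
$$\ell\sqrt{(1-\alpha)^2+4\tau^2/25}\ \ge\ \ell\sqrt{1+0.06\,\tau^2}\ >\ \rho_1\ell .$$
All other possible apexes are at distance at least $3\ell/2$. The same holds for $E'_{i'}$.

The distance from a clamp to $X$ is $\rho_2\ell\pm O(\ell^3)$. Every other point outside that clamp is at distance at least $\tau\ell-O(\ell^3)$, and $\tau>\rho_2$.

Each of the four chains has $L=1/\ell$ links. This proves the first claim. It also proves the second if, for one of the four chains, no apex lies in $X$.

So assume that each of the four chains has an apex in $X$, and that $f(i)\ge g(i')+1$. Let $p\in X$ be an apex of $E_i$. By (P3), $p\neq d^-$.

Also $p\ne d^+$. Indeed, by (P4), $T$ has an edge from $Q^+$ down to $W$ or $d^-$ that passes just backward of $d^+$. An edge from $E_i$ to $d^+$ would cross it.

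Hence $p\in W$, at level at least $f(i)-0.34$. By symmetry, $E'_{i'}$ has an apex $p'\in W$ at level at most $g(i')+0.34$. At least $L/4$ links of $W$ lie strictly between $p'$ and $p$.

Consider such a link. Its apex is not in $W$. A segment from it to $d^+$ passes backward of $p$, so it crosses the edge from $E_i$ to $p$. Likewise a segment to $d^-$ crosses the edge from $E'_{i'}$ to $p'$. So its apex is outside $X$, at distance at least $\tau\ell/3$. These links add at least $\tau/12$ to the cost. ∎

**Adding the accounts.** We keep the accounts of all hubs, of chambers that border no broken ring, of safe rings, and of joints between tight rings.

These accounts are almost disjoint. A chamber account consists of triangles in its chamber and front triangles of its sliver links. A ring account consists of triangles that meet its own sectors and are not front triangles of sliver links. Each triangle in a joint account has as one side a link strictly inside a shell, so it can occur elsewhere only as an extra step.

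This happens at most four times per joint. Delete those triangles from the joint account. Lemma 2.12 credited each with only $O(\ell)$, so its bounds still hold.

Assign each anchor link to its ring. Assign each other heavy link to the chamber whose boundary contains it. A kept account contains the front triangles of the heavy links assigned to it, and of no other heavy links. For extra steps this uses safety: every heavy link at a corner of a safe ring is assigned to a kept chamber.

By Lemma 2.4, the front triangles of the remaining heavy links still pay their prices, up to $O(\ell)$ each. So in giving up an account we lose at most its *net share*, which is its share minus the prices assigned to it.

Net shares are bounded independently of $M$. For a ring the net share is $m(\Phi+1)$, and for a joint it is $\beta$. For a chamber, cut off along each wall the thin polygon between the guard and the facing heavy arc of the post. Its $2M$ triangles cost the prices of those $2M$ links, up to $O(\ell)$. The rest of the chamber has bounded diameter, and its number of vertices does not depend on $M$.

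Suppose $b$ rings are broken. Then at most $9b$ rings are unsafe. We give up their accounts, the accounts of their joints, and those of the chambers that border broken rings. The total loss is at most $C_1b$, where $C_1$ does not depend on $M$.

On the other hand, each broken ring has an unserved chain. By Lemma 2.4, its $M$ front triangles exceed their prices by at least $M\delta$ in total, and they lie in no kept account. Fix $M$ so large that $M\delta\ge C_1+9$, and that the guard links are short enough for Lemma 2.6. The net gain is then at least $9b$, which is at least the number of unsafe rings.

A safe ring that is not tight gains at least 15, by Lemma 2.11. It causes us to give up at most four joints, whose shares total less than 12.

Let $v$ be the number of violated constraints between tight rings. Altogether,

$$\|T\|\ \ge\ B+\#\{\text{rings that are not tight}\}+\delta' v-O(K^2\ell).$$

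Give each tight ring its state, and give the other rings arbitrary states. This assignment violates at most $4\cdot\#\{\text{rings that are not tight}\}+v$ edges. With $\kappa=\min(\frac14,\delta')$ and $C$ large enough, we get
$$\mathrm{mwt}(P)\ge B+\kappa\,\mathrm{viol}(I)-\kappa/4 .$$
This proves Proposition 2.2, and with it Theorem 2.1. ∎

## 3. Lift-and-project needs Ω(1/ε) levels

A *pseudo-expectation of degree $2r$* on 0/1 variables is a linear functional $\tilde{\mathbb E}$ on polynomials of degree at most $2r$. It must respect the identities $x^2=x$, and satisfy $\tilde{\mathbb E}[1]=1$ and $\tilde{\mathbb E}[p^2]\ge0$ whenever $\deg p\le r$. It *satisfies* an equation $h=0$ if $\tilde{\mathbb E}[qh]=0$ whenever $\deg(qh)\le 2r$.

Level $r$ of the Lasserre hierarchy minimizes the pseudo-expected objective of the LP, over all such functionals in the variables $X_t$ that satisfy the LP's equations.

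**Theorem 3.1.** *There is a constant $c>0$ such that, for every $r\ge1$, some set $P$ of $\mathrm{poly}(r)$ points in general position has level-$r$ value at most $\mathrm{mwt}(P)/(1+c/r)$.*

We start from the following gap for parity equations.

**Fact 3.2** (Grigoriev [8], Schoenebeck [22]). *There are constants $d,\eta>0$ such that, for all large $\nu$, some system of three-variable parity equations in $\nu$ variables has these properties:*

- *each variable occurs in at most $d$ equations;*
- *every 0/1 assignment violates at least $\eta\nu$ equations;*
- *some pseudo-expectation of degree at least $\eta\nu$ satisfies all the equations.*

The cited results concern random systems with $O(\nu)$ equations. The bound $d$ is obtained by deleting the small fraction of equations that contain a variable of large degree.

*Proof of Theorem 3.1.* Take such a system, with pseudo-expectation $\tilde{\mathbb E}$. Restricted to any constant number of variables, $\tilde{\mathbb E}$ is a probability distribution. It is supported on assignments that satisfy the equations among those variables.

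Apply the reduction of Theorem 2.1(b), with equations in place of clauses and with $k=\nu$. Each row has one variable and each column has $O(1)$ equations. The lists are nonempty, by the preceding paragraph. Thus $n=O(1)$, $K=2\nu$ and $\mathrm{viol}(I)=\Omega(\nu)$. Proposition 2.2 gives a set $P$ of $\mathrm{poly}(\nu)$ points with
$$B=O(\nu^2),\qquad \mathrm{mwt}(P)\ge B+\Omega(\nu).$$

For $x\in\{0,1\}^\nu$, define an assignment $\sigma(x)$ as follows. If $x$ satisfies the equations of column $j$, the four vertices of block $(i,j)$ name the pair induced by $x$. Otherwise they take state 1. Each state depends on $O(1)$ coordinates of $x$.

Let $X_t(x)$ be 1 if $t\in T(\sigma(x))$, and 0 otherwise. In Lemma 2.5, the vertices of a triangle determine the part in which it can occur. So $X_t(x)$ depends on at most two states, and is a polynomial in $x$ of constant degree.

Substituting these polynomials into $\tilde{\mathbb E}$ gives a pseudo-expectation of degree $\Omega(\nu)$ in the variables $X_t$. Every $T(\sigma(x))$ is a triangulation, so the LP's equations and $X_t^2=X_t$ hold identically on $\{0,1\}^\nu$. The new functional therefore satisfies them.

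Its objective value is $\tilde{\mathbb E}\,\|T(\sigma(x))\|$. By Lemma 2.5, this length is a constant plus one term for each ring and one for each joint. Each term depends on $O(1)$ coordinates of $x$. It is at most its share plus $O(n\ell)$ whenever the equations of the columns involved hold. Those equations hold with probability 1 in the local distribution. So the objective value is at most $B+\kappa/4$.

Choose $\nu$ to be a sufficiently large constant multiple of $r$. The functional is then feasible at level $r$, and the gap is at least
$$\frac{B+\Omega(\nu)}{B+\kappa/4}=1+\Omega(1/r). \qquad ∎$$

## References

[1] S. Azizeddin, P. Mahmoudkhan, and S. Mohammadkhani. A 4.575 approximation for Euclidean minimum-weight triangulation. arXiv:2612.07305, 2026.

[2] S. Bartlmae. Inapproximability of Euclidean Steiner tree. arXiv:2611.24611, 2026.

[3] G. B. Dantzig, A. J. Hoffman, and T. C. Hu. Triangulations (tilings) and certain block triangular matrices. *Math. Programming* 31, 1985.

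[4] G. Das and D. Joseph. Which triangulations approximate the complete graph? In *Optimal Algorithms*, LNCS 401, 1989.

[5] I. Dinur. Mildly exponential reduction from gap 3SAT to polynomial-gap label-cover. ECCC TR16-128, 2016.

[6] R. G. Downey and M. R. Fellows. Fixed-parameter tractability and completeness II: On completeness for W[1]. *Theoret. Comput. Sci.* 141, 1995.

[7] M. R. Garey and D. S. Johnson. *Computers and Intractability*. Freeman, 1979.

[8] D. Grigoriev. Linear lower bound on degrees of Positivstellensatz calculus proofs for the parity. *Theoret. Comput. Sci.* 259, 2001.

[9] J. M. Keil. Computing a subgraph of the minimum weight triangulation. *Comput. Geom.* 4, 1994.

[10] G. T. Klincsek. Minimal triangulations of polygonal domains. *Ann. Discrete Math.* 9, 1980.

[11] M. Laurent. A comparison of the Sherali–Adams, Lovász–Schrijver, and Lasserre relaxations for 0–1 programming. *Math. Oper. Res.* 28, 2003.

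[12] C. Levcopoulos and D. Krznaric. Quasi-greedy triangulations approximating the minimum weight triangulation. *J. Algorithms* 27, 1998.

[13] G. K. Manacher and A. L. Zobrist. Neither the greedy nor the Delaunay triangulation of a planar point set approximates the optimal triangulation. *Inform. Process. Lett.* 9, 1979.

[14] P. Manurangsi and P. Raghavendra. A birthday repetition theorem and complexity of approximating dense CSPs. ICALP 2017.

[15] D. Marx. Efficient approximation schemes for geometric problems? ESA 2005.

[16] D. Marx. On the optimality of planar and geometric approximation schemes. FOCS 2007.

[17] D. Marx and A. Sidiropoulos. The limited blessing of low dimensionality. SoCG 2014.

[18] W. Mulzer and G. Rote. Minimum-weight triangulation is NP-hard. *J. ACM* 55, 2008.

[19] S. Raghvendra and M. C. Wessels. A grid-based approximation algorithm for the minimum weight triangulation problem. SODA 2018.

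[20] S. B. Rao and W. D. Smith. Approximating geometrical graphs via "spanners" and "banyans". STOC 1998.

[21] J. Remy and A. Steger. A quasi-polynomial time approximation scheme for minimum weight triangulation. *J. ACM* 56, 2009.

[22] G. Schoenebeck. Linear level Lasserre lower bounds for certain k-CSPs. FOCS 2008.

[23] M. Tulsiani. CSP gaps and reductions in the Lasserre hierarchy. STOC 2009.

[24] A. Yousefi and N. E. Young. On a linear program for minimum-weight triangulation. *SIAM J. Comput.* 43, 2014. arXiv:1111.5305.
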